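\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\PGL}{PGL}

\title[Rational subgroups of automatic groups]{Packing and index of rational subgroups of automatic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

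\begin{document}

\begin{abstract}
A quasiconvex subgroup of a hyperbolic group has bounded packing, and its index can be computed. We determine whether these two facts extend to rational subgroups of automatic groups. The first does not. Many lattices in products of two trees, including $S$-arithmetic ones, have an automatic structure with a rational free subgroup of infinite index and only two double cosets. Such a subgroup is finitely generated and maximal, and its cosets are pairwise adjacent. The second fact extends with no hypothesis on the automatic structure. We give an algorithm that computes the index of a rational subgroup, and that decides whether two rational subgroups are commensurable.
\end{abstract}

\maketitle

\section{Introduction} \label{sec_intro}

In \cite{GS}, Gersten--Short singled out the subgroups of an automatic group that are compatible with a given automatic structure. A subgroup is \emph{rational} if the normal forms of its elements make up a regular language, or equivalently, if these normal forms stay within a bounded distance of it. In a hyperbolic group the rational subgroups are the quasiconvex ones, and much of the theory of quasiconvex subgroups survives in the automatic setting. Rational subgroups are finitely presented and undistorted, and an intersection of two of them is rational. Kapovich solved their membership problem \cite{Kapovich}. Kharlampovich--Miasnikov--Weil constructed Stallings graphs for them, and used these graphs to compute intersections \cite{KMW}.

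This article concerns two further properties of quasiconvex subgroups of hyperbolic groups. To our knowledge, it has been open whether either holds for rational subgroups of all automatic groups. We settle both questions.

The first property is \emph{bounded packing}: for each $D$, there is a bound on the size of a family of cosets that are pairwise within distance $D$. It underlies the finite width theorem of Gitik--Mitra--Rips--Sageev \cite{GMRS} and the finite dimensionality of Sageev's cube complexes \cite{Sageev}. Hruska--Wise gave it its name and raised the general problem of determining when it holds \cite{HW}. It has since been established under many different convexity hypotheses (see Section~\ref{sec_relation}). We show that for rational subgroups it can fail as badly as possible.

Our examples lie in \emph{BMW groups}, the fundamental groups of one-vertex square complexes covered by a product of two trees. The precise definition is in Section~\ref{subsec_bmw}.

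\begin{introtheorem}[Theorem~\ref{thm_two_transitive}] \label{intro_thm_packing}
Let $G$ be a BMW group that acts faithfully on one of its two trees, and suppose this tree has valence at least six. Then there are an automatic structure $L$ on $G$ and a subgroup $K < G$ such that:
\begin{enumerate}
	\item $K$ is $L$-rational, is free of finite rank, and has infinite index in $G$.
	\item $G = K \sqcup KgK$ for every $g \in G \setminus K$.
\end{enumerate}
In particular, any two distinct left cosets of $K$ are at distance one in the Cayley graph of $G$, and $K$ does not have bounded packing.
\end{introtheorem}

Condition (2) says that $G$ acts $2$-transitively on the cosets of $K$, so $K$ is a maximal subgroup. The theorem applies to the quaternion lattices $\Gamma_{p,l}$ of Mozes, which are linear:

\begin{introcorollary} \label{intro_cor_arithmetic}
Let $p$ and $l$ be distinct primes congruent to $1$ modulo $4$. The irreducible $S$-arithmetic lattice $\Gamma_{p,l} < \PGL_2(\QQ_p) \times \PGL_2(\QQ_l)$ acts $2$-transitively on an infinite set, with point stabilizers that are free of finite rank. Thus it has a finitely generated maximal subgroup of infinite index.
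\end{introcorollary}

The second property is computability of the index. Coset enumeration halts when the index is finite, so the difficulty is to recognize infinite index. Kharlampovich--Miasnikov--Weil do this under an additional hypothesis on the structure \cite{KMW}. That hypothesis already fails for some right-angled Coxeter groups, a class for which Dani--Levcovitz gave a separate algorithm \cite{DL}. We prove that no hypothesis is needed, and we allow the ambient group to be replaced by a second rational subgroup.

\begin{introtheorem}[Theorems~\ref{thm_index} and~\ref{thm_algorithm}] \label{intro_thm_index}
Let $L$ be an automatic structure on a group $G$, and let $H$ and $H'$ be $L$-rational subgroups.
\begin{enumerate}
	\item The index $[H' : H \cap H']$ is finite if and only if every element of $H'$ has a positive power in $H$.
	\item There is an algorithm which, given the automatic structure and finite generating sets for $H$ and $H'$, computes $[H' : H \cap H'] \in \mathbb{N} \cup \{\infty\}$.
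\end{enumerate}
In particular, one can compute $[G:H]$ and decide whether $H$ and $H'$ are commensurable.
\end{introtheorem}

We briefly describe the proof of Theorem~\ref{intro_thm_packing}. The subgroup $K$ is the fundamental group of a finite graph $Q$. This is a Stallings graph over the generators belonging to one tree, except that a few edges also carry a generator belonging to the other tree. A pair of cosets of $K$ is recorded by two vertices of $Q$ and a word that measures their offset. If we move one of the vertices along an edge, the other one moves as well, along an edge which we do not control. We design $Q$ so that the two vertices can nevertheless be pulled apart, and so that one of them can then cross the special edges while the other is kept away. Each such crossing deletes a letter from the offset.

We do not claim that the structure in Theorem~\ref{intro_thm_packing} is biautomatic, or that $K$ is convex in the product of trees. Our arguments leave open whether bounded packing holds for rational subgroups of biautomatic structures and for convex subgroups of CAT(0) groups.

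\subsection{Relation to other works} \label{sec_relation}

Bounded packing is known for quasiconvex subgroups of hyperbolic groups \cite{GMRS}, and for relatively quasiconvex subgroups whose parabolic subgroups have the property \cite{HW}. It is also known for stable subgroups \cite{AMST}, for hierarchically quasiconvex subgroups of hierarchically hyperbolic groups \cite{HHP}, and for separable subgroups \cite{Yang}. A quantitative variant is the hypothesis under which the conjugacy and almost malnormality problems for rational subgroups are solved in \cite{KMW}.

The basic example without bounded packing is the Rubinstein--Wang surface in a graph manifold, any two lifts of which intersect \cite{RW}. Hruska--Wise transfer this example to a hyperbolic group by the Rips construction. Neither subgroup can be rational: the first is exponentially distorted \cite{HN}, and the second is not quasiconvex.

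Margulis--Soifer proved that a finitely generated linear group has a maximal subgroup of infinite index unless it is virtually solvable \cite{MS}. Their proof gives no control on the number of generators. Highly transitive actions are now known for many groups acting on trees \cite{GGS, FLMS}. The point of Corollary~\ref{intro_cor_arithmetic} is that the stabilizer is described by a finite graph. Bux--Llosa Isenrich--Wu also obtain actions with strong transitivity and finiteness properties from a faithful action on a locally finite tree, but they first pass to a larger group \cite{BLW}.

Several ingredients of our construction are classical. Extending a folded graph to a complete one is how Stallings proves Marshall Hall's theorem \cite{Stallings}. The idea that aperiodicity in a product of trees produces nonseparable subgroups is due to Wise \cite{Wise}. Lemma~\ref{lemma_rigid} is an argument about equitable partitions (see \cite[Chapter~9]{GR}), of the kind known in graph theory as zero forcing.

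Besides the cases treated in \cite{KMW, DL}, the index of a quasiconvex subgroup was known to be computable in hyperbolic groups (see \cite{KW}), and Schupp gave an efficient algorithm for certain Coxeter groups \cite{Schupp}. When $H$ is trivial and $H' = G$, part (1) of Theorem~\ref{intro_thm_index} is Gilman's observation that an infinite automatic group is not a torsion group \cite{Gilman}. Our proof refines his pumping argument. For $H' = G$ torsion-free and hyperbolic, part (1) also follows from a theorem of Arzhantseva \cite{Arzhantseva}.

\section{Preliminaries} \label{sec_prelim}

Each edge $e$ of a graph is oriented, with origin $o(e)$, terminus $t(e)$ and reverse $e^{-1}$. Whenever we add or delete an edge, we do the same to its reverse. A path is \emph{reduced} if no edge in it is followed by its reverse. A graph is \emph{simple} if it has no loops or multiple edges.

\subsection{Automatic structures}
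We refer to \cite{ECHLPT} for background. Let $S$ be a finite alphabet, closed under inversion, whose letters represent generators of a group $G$. Let $d$ be the associated left-invariant word metric. We write $\overline{w}$ for the element represented by a word $w$, and $w(i)$ for the element represented by its prefix of length $\min\{i, |w|\}$.

A regular language $L \subset S^*$ that maps onto $G$ is an \emph{automatic structure} if there is a \emph{fellow traveler constant} $\delta \ge 1$. This means that $d(u(i), w(i)) \le \delta$ for all $i$, whenever $u, w \in L$ and $d(\overline{u}, \overline{w}) \le 1$. As the input of an algorithm, an automatic structure is given by its word acceptor and its multiplier automata. From these a constant $\delta$ can be computed \cite[Section~2.3]{ECHLPT}.

A subgroup $H < G$ is \emph{$L$-rational} if the language $L_H = \{ w \in L \mid \overline{w} \in H\}$ is regular. It is \emph{$\kappa$-quasiconvex} if $d(w(i), H) \le \kappa$ for all $w \in L_H$ and all $i$. A subgroup is $L$-rational if and only if it is $\kappa$-quasiconvex for some $\kappa$ \cite{GS}. We will use the following effective version of this fact.

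\begin{theorem}[Kapovich \cite{Kapovich}; see also {\cite[Section~4]{KMW}}] \label{thm_kapovich}
There is a procedure which, given an automatic structure $L$ and a finite generating set of an $L$-rational subgroup $H$, computes a finite automaton accepting $L_H$ and a quasiconvexity constant for $H$. It thereby solves the membership problem for $H$.
\end{theorem}

A subgroup $H < G$ has \emph{bounded packing} if for every $D$ there is an $N$ such that, among any $N$ distinct left cosets of $H$, some two are at distance at least $D$. This does not depend on the finite generating set \cite[Lemma~2.2]{HW}.

\subsection{Lattices in products of trees} \label{subsec_bmw}
The facts recalled here can be found in \cite{BM, Wise} and in the survey \cite[Section~4]{Caprace}. Let $A$ and $B$ be nonempty finite sets, and write $A^{\pm} = A \sqcup A^{-1}$ and $B^{\pm} = B \sqcup B^{-1}$. Consider a square complex with one vertex and one loop for each element of $A \sqcup B$, whose vertex link is the complete bipartite graph on $A^\pm$ and $B^\pm$. We call its fundamental group $G$ a \emph{BMW group}, after Burger--Mozes and Wise. Unlike \cite{Caprace}, we do not allow torsion.

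The subgroups $F = \langle A \rangle$ and $V = \langle B \rangle$ are free on $A$ and $B$, and the universal cover of the complex is the product of their Cayley trees. We identify elements of $F$ and $V$ with reduced words. Every element of $G$ is uniquely of the form $v\gamma$, and uniquely of the form $\gamma' v'$, with $v, v' \in V$ and $\gamma, \gamma' \in F$. Moreover, $|v| = |v'|$ and $|\gamma| = |\gamma'|$. The equation
\[ \gamma v = (\gamma \tr v)(\gamma \tl v), \qquad \gamma \tr v \in V, \quad \gamma \tl v \in F, \]
therefore defines a left action $\tr$ of $F$ on the set $V$ and a right action $\tl$ of $V$ on the set $F$. Both actions preserve length. For $\alpha, \beta \in F$ and $s \in B^\pm$ we have
\begin{equation} \label{eq_product}
(\alpha\beta) \tl s = \big(\alpha \tl (\beta \tr s)\big)\,(\beta \tl s).
\end{equation}
If there is no cancellation in $\alpha\beta$, then comparing lengths shows that there is none on the right side of \eqref{eq_product}. In particular, if $\gamma$ ends with the letter $a$, then $\gamma \tl s$ ends with the letter $a \tl s$.

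Let $T$ be the graph with vertex set $G/F$ in which the neighbors of $gF$ are the cosets $gsF$, for $s \in B^\pm$. This is well-defined because $\gamma s F = (\gamma \tr s)F$. The map $v \mapsto vF$ identifies the Cayley tree of $V$ with $T$, and $G$ acts on $T$ by left multiplication. The valence of $T$ is $2|B|$. We say that $G$ is \emph{faithful} if its action on $T$ is faithful.

\begin{example} \label{ex_mozes}
Let $p, l \equiv 1 \pmod 4$ be distinct primes. Let $\Gamma_{p,l}$ be the image in $\mathbb{H}(\QQ)^\times/\QQ^\times$ of the set of integral Hamilton quaternions that are congruent to $1$ modulo $2$ and have norm of the form $p^i l^j$. This group is an irreducible lattice in $\PGL_2(\QQ_p) \times \PGL_2(\QQ_l)$. It is a BMW group whose trees are the two Bruhat--Tits trees, of valences $p+1$ and $l+1$ \cite{Mozes, BM}. It is faithful, since $\mathbb{H}(\QQ)^\times/\QQ^\times$ embeds in $\PGL_2(\QQ_l)$, which acts faithfully on its tree.
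\end{example}

\begin{example}
The virtually simple BMW groups constructed in \cite{BM} are faithful. Indeed, the kernel of the action on $T$ is a torsion-free normal subgroup of infinite index.
\end{example}

\section{Labeled graphs and their subgroups} \label{sec_labeled}

In this section we describe subgroups of a BMW group $G$ by finite graphs. We show that each such subgroup is rational for some automatic structure, and we explain how to read off the action of $G$ on pairs of its cosets.

\begin{definition}[Labeled graph]
A \emph{labeled graph} is a finite connected graph $Q$ together with an element $\ell(e) \in B^\pm F$ for each edge $e$, such that $\ell(e^{-1}) = \ell(e)^{-1}$. We write
\[ \ell(e) = \dir(e)\, \sigma(e), \qquad \dir(e) \in B^\pm, \quad \sigma(e) \in F, \]
and call $\dir(e)$ the \emph{direction} of $e$. The edge $e$ is \emph{straight} if $\sigma(e) = 1$. The graph is \emph{folded} if distinct edges with a common origin have distinct directions. A folded graph is \emph{complete} if every direction occurs at every vertex.
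\end{definition}

The label $\ell(p)$ of a path $p$ is the product of the labels of its edges. Given a base vertex $q_0$, the labels of the closed paths at $q_0$ form the \emph{subgroup associated to $(Q, q_0)$}. For the rest of this section, $Q$ is complete and $K$ is the subgroup associated to $(Q,q_0)$.

\begin{lemma} \label{lemma_normal_form}
Let $q$ be a vertex of $Q$. Every $g \in G$ has a unique expression $g = \ell(p)\gamma$, where $p$ is a reduced path starting at $q$ and $\gamma \in F$.
\end{lemma}
\begin{proof}
The reduced paths starting at $q$ are the vertices of the universal cover of $Q$. The assignment $p \mapsto \ell(p)F$ maps this universal cover to $T$. It sends the neighbors of $p$ to the cosets $\ell(p)\dir(e)F$, where $e$ ranges over the edges leaving the endpoint of $p$. As $Q$ is complete, each neighbor of $\ell(p)F$ arises exactly once. The map is thus a covering of a tree by a connected graph, and so it is an isomorphism.
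\end{proof}

It follows that $K$ is isomorphic to $\pi_1(Q, q_0)$, so it is free of finite rank. For a vertex $q$ and $\gamma \in F$, we set
\[ [q, \gamma] = K \ell(p) \gamma \in K \backslash G, \]
where $p$ is any path from $q_0$ to $q$. By Lemma~\ref{lemma_normal_form}, every right coset of $K$ has this form for exactly one pair $(q, \gamma)$. In particular, $K$ has infinite index. The right action of $G$ on $K \backslash G$ satisfies
\begin{equation} \label{eq_action}
[q, \gamma]\,\gamma' = [q, \gamma\gamma'] \quad \text{for } \gamma' \in F, \qquad\qquad [o(e), 1]\,\ell(e) = [t(e), 1].
\end{equation}

\begin{proposition} \label{prop_automatic}
There is an automatic structure $L$ on $G$ for which $K$ is $L$-rational.
\end{proposition}
\begin{proof}
Let $S$ consist of $A^\pm$ and the edges of $Q$, where an edge $e$ represents $\ell(e)$. Let $L$ be the set of words $p\gamma$, where $p$ is a reduced path starting at $q_0$ and $\gamma$ is a reduced word over $A^\pm$. This language is regular, and it maps bijectively to $G$ by Lemma~\ref{lemma_normal_form}. The sublanguage $L_K$ is the set of reduced closed paths at $q_0$, so it is regular as well.

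Each letter of $S$ represents a product of boundedly many elements of $A^\pm \cup B^\pm$. Hence it is enough to show that, for $s \in A^\pm \cup B^\pm$, the words of $L$ representing $g$ and $gs$ fellow travel with a constant independent of $g$. Let $w = p\gamma$ be the word representing $g$. If $s \in A^\pm$, the word for $gs$ is obtained from $w$ by appending or deleting a final letter.

Suppose that $s \in B^\pm$, and put $s' = \gamma \tr s$ and $\gamma' = \gamma \tl s$. Let $e$ be the edge with direction $s'$ leaving the endpoint of $p$. The word
\[ w' = p\, e\, \sigma(e)^{-1} \gamma' \]
represents $gs$, and it agrees with $w$ up to time $|p|$. Let $\gamma_i$ and $\gamma_i'$ be the prefixes of length $i$ of $\gamma$ and $\gamma'$. By \eqref{eq_product}, we have $s' \gamma_i' = \gamma_i s_i$ for some $s_i \in B^\pm$. Therefore
\[ w'\big(|p| + 1 + |\sigma(e)| + i\big) = \ell(p)\, s' \gamma_i' = w\big(|p| + i\big)\, s_i. \]
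As $Q$ is finite, $|\sigma(e)|$ is bounded, and so $w$ and $w'$ fellow travel with a uniform constant. The word of $L$ representing $gs$ is obtained from $w'$ by at most $1 + |\sigma(e)|$ free cancellations. Each of these moves the point $w'(i)$ by at most $2$, for every $i$. The proposition follows.
\end{proof}

\begin{definition}[Positions and moves]
A \emph{position} is a triple $(q, q', \gamma)$, where $q$ and $q'$ are vertices of $Q$ and $\gamma \in F$. It represents the ordered pair of cosets $([q, 1], [q', \gamma])$. We call $\gamma$ the \emph{offset}.

Let $e$ be an edge leaving $q$. Its \emph{partner} is the edge $e'$ leaving $q'$ with $\dir(e') = \gamma \tr \dir(e)$. The \emph{move along $e$} replaces $(q, q', \gamma)$ with
\[ \big(t(e),\; t(e'),\; \ell(e')^{-1} \gamma\, \ell(e)\big). \]
\end{definition}

By \eqref{eq_action}, every $G$-orbit of ordered pairs of cosets contains a pair represented by a position.

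\begin{lemma} \label{lemma_moves}
Let $(q,q',\gamma)$ be a position.
\begin{enumerate}
	\item The map $e \mapsto e'$ is a bijection from the edges leaving $q$ to the edges leaving $q'$.
	\item The move along $e$ yields a position. It represents the image of the original pair under $\ell(e)$.
	\item If $e'$ is straight and $\ell(e) = \alpha s$, with $\alpha \in F$ and $s \in B^\pm$, then the new offset is $(\gamma\alpha) \tl s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $Q$ is complete and $\gamma$ permutes $B^\pm$. By the choice of $e'$ we have $\gamma\,\ell(e)F = \ell(e')F$, so $\gamma^* = \ell(e')^{-1}\gamma\,\ell(e)$ lies in $F$. Now \eqref{eq_action} gives
\[ [q', \gamma]\,\ell(e) = [q', 1]\,\ell(e')\gamma^* = [t(e'), \gamma^*], \]
which proves (2). In the situation of (3) we have $\gamma\alpha s = \ell(e')\gamma^*$ with $\ell(e') \in B^\pm$, and so $\gamma^* = (\gamma\alpha) \tl s$.
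\end{proof}

\section{A rigid complete graph} \label{sec_construction}

The goal of this section is to build the graph $Q$ used in Theorem~\ref{intro_thm_packing}. We assume that $B = \{b_1, \dots, b_k\}$ with $k \ge 3$, and we write $b = b_1$. The graph has three layers: a core that contains all the edges which are not straight, a collar of trees around the core, and a band that completes the graph while destroying its symmetries.

\subsection{The core}
For each $a \in A$, choose a letter $s_a \in B^\pm \setminus \{b^{\pm 1}\}$ such that the letter $s_{a^{-1}} = a^{-1} \tr s_a$ is also different from $b^{\pm 1}$. This is possible, as there are $2k - 2 \ge 4$ candidates and at most two of them fail. The relation $s_{a^{-1}} = a^{-1} \tr s_a$ then holds for all $a \in A^\pm$.

Let $m \ge 4$ be a multiple of the order of the permutation $a \mapsto a \tl b$ of $A^\pm$, and let $n = m|A^\pm|$. Let $Z$ be a cycle with vertices $z_0, \dots, z_{n-1}$, in which the edge from $z_i$ to $z_{i+1}$ is straight with label $b$ (indices are taken modulo $n$). Number the elements of $A^\pm$ starting from $0$. If $a$ has number $i$, add a \emph{chord} $e_a$ from $z_{mi}$ to $z_{mi+2}$ with
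\[ \ell(e_a) = a^{-1} s_a. \]
The result is the \emph{core}. We have
\begin{equation} \label{eq_chords}
\dir(e_a) = s_{a^{-1}}, \qquad \dir(e_a^{-1}) = s_a^{-1}.
\end{equation}
These directions differ from $b^{\pm 1}$, and distinct chords have no common vertex. Thus the core is folded and simple.

\subsection{The collar}
Set $R = 2n$, and give the vertices of $Z$ depth $0$. For $i = 1, \dots, R$ in turn, consider each vertex of depth $i-1$ and each direction $s$ missing at that vertex. Attach there a straight edge with label $s$, ending at a new vertex of depth $i$. Let $C$ be the resulting folded graph. We call its vertices of depth $R$ \emph{leaves}. Directions are now missing only at leaves.

By \eqref{eq_chords}, the chords and their reverses have direction $s$ exactly as often as they have direction $s^{-1}$. The same is true of the straight edges. Hence, for each $j$, the number of leaves missing $b_j^{-1}$ equals the number of leaves missing $b_j$. Choose a bijection between these two sets. We call $(u, u')$ a \emph{$j$-pair} if the leaf $u$ is missing $b_j^{-1}$ and $u'$ is the corresponding leaf missing $b_j$. It may happen that $u = u'$.

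For $j = 1$ we use a particular bijection. Every vertex of $C$ outside $Z$ lies on a unique maximal path of edges labeled $b$, possibly of length zero. This path avoids $Z$, and it begins and ends at leaves. The $1$-pairs are the pairs consisting of the first and last vertex of such a path.

Each vertex of depth $R-1$ is adjacent to $2k-1$ leaves, and a given direction is present at no more than one of them. So for each $j$ there are at least $(2k-2)(2k-1)^{R-2} > 2k(k+1)$ different $j$-pairs. Each leaf occurs in at most two of them. We can therefore greedily select, for every $j$, exactly $j$ of the $j$-pairs, in such a way that no leaf occurs in two selected pairs. We call these the \emph{closing pairs}. List all the remaining pairs as $\pi_1, \dots, \pi_N$, where $\pi_1$ is a $1$-pair.

\subsection{The band}
Choose an integer $M \ge 3kN + 2k$ such that $M$ plus the number of vertices of $C$ outside $Z$ is coprime to $n$. Take new vertices $y_1, \dots, y_M$, which we call the \emph{band}. For $1 \le j \le k$ and $1 \le i \le M - j$, add an edge from $y_i$ to $y_{i+j}$ labeled $b_j$. We join the band to $C$ in two steps.
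\begin{enumerate}
	\item For $1 \le i \le j \le k$, let $(u, u')$ be the $i$th closing $j$-pair. Add edges labeled $b_j$ from $y_{M-j+i}$ to $u$ and from $u'$ to $y_i$.
	\item For $1 \le r \le N$, put $i = k + 1 + 3k(r-1)$, and suppose $\pi_r = (u, u')$ is a $j$-pair. Delete the edge from $y_i$ to $y_{i+j}$, and add edges labeled $b_j$ from $y_i$ to $u$ and from $u'$ to $y_{i+j}$.
\end{enumerate}
Let $Q$ be the resulting labeled graph, with base vertex $z_0$.

\begin{lemma} \label{lemma_properties}
The graph $Q$ is complete and simple. Furthermore:
\begin{enumerate}
	\item Every edge with an endpoint outside $Z$ is straight.
	\item Suppose $q$ is at distance $i$ from $Z$, where $1 \le i < R$. Then all but one of the edges leaving $q$ end at distance $i+1$ from $Z$.
	\item The edges with direction $b$ are straight and form two cycles of coprime lengths. One is $Z$, and the other passes through all the remaining vertices.
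\end{enumerate}
\end{lemma}
\begin{proof}
Step (1) supplies the directions missing at the two ends of the band, and step (2) does not change the directions present at any band vertex. Together the two steps supply each direction missing at a leaf exactly once. So $Q$ is complete. The deleted edges are pairwise disjoint and avoid the vertices used in step (1). Thus an endpoint of a deleted edge has just one edge to a leaf. The edges from any other band vertex to leaves come from distinct closing pairs, and so they end at distinct leaves. Hence $Q$ is simple.

Part (1) is clear. The band is attached to $C$ only at leaves, so the depth of a vertex of $C$ is its distance from $Z$ in $Q$. This gives (2). For (3), note that each maximal $b$-path of $C$ outside $Z$ has been inserted into the path $y_1, y_2, \dots, y_M$, with the exception of one, which joins $y_M$ back to $y_1$. The length of the resulting cycle is coprime to $n$ by the choice of $M$.
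\end{proof}

\subsection{Rigidity}
An equivalence relation $\approx$ on the vertices of a simple graph is \emph{equitable} if, whenever $q \approx q'$, some bijection from the neighbors of $q$ to the neighbors of $q'$ sends each vertex to an equivalent one. Labels play no role in this definition.

\begin{lemma} \label{lemma_rigid}
Let $\approx$ be an equitable relation on $Q$ such that the vertex set of $Z$ is a union of classes. Then $\approx$ is equality.
\end{lemma}
\begin{proof}
By induction on $i$, the set of vertices within distance $i$ of $Z$ is a union of classes. So equivalent vertices are equally far from $Z$. The band consists of the vertices at distance more than $R$ from $Z$, and is therefore a union of classes. Define the \emph{inner degree} of a band vertex to be its number of neighbors in the band. Equivalent band vertices have the same inner degree.

Call a vertex \emph{fixed} if it is alone in its class. We repeatedly use the following observation. If $q$ is adjacent to a fixed vertex $f$, then every vertex equivalent to $q$ has a neighbor equivalent to $f$, and so is itself adjacent to $f$.

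The inner degrees are as follows. For $0 \le i \le k-1$, the vertices $y_{1+i}$ and $y_{M-i}$ have inner degree $k + i$. The endpoints of deleted edges, one of which is $y_{k+1}$, have inner degree $2k - 1$. All other band vertices, including $y_{M-k}$, have inner degree $2k$. Only $y_1$ and $y_M$ have inner degree $k$, and of these only $y_M$ has a band neighbor of inner degree $2k$. So $y_M$ is fixed. Its band neighbors $y_{M-1}, \dots, y_{M-k}$ have distinct inner degrees, and so they are fixed too.

We continue by downward induction. Suppose that $i < M - k$ and that $y_{i+1}, \dots, y_M$ are fixed. Then the class of $y_i$ is contained in $\{y_1, \dots, y_i\}$. If the edge from $y_i$ to $y_{i+k}$ was not deleted, then $y_i$ is the only vertex of this set adjacent to $y_{i+k}$, and so $y_i$ is fixed. Suppose instead that this edge was deleted. As $\pi_1$ is a $1$-pair, we have $i = k + 1 + 3k(r-1)$ with $r \ge 2$. The vertex $y_i$ is still adjacent to $y_{i+k-1}$, so its class is contained in $\{y_{i-1}, y_i\}$. These two vertices have inner degrees $2k$ and $2k-1$ respectively. Again $y_i$ is fixed. Thus the whole band is fixed.

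A leaf has $2k-1$ edges to the band, and at most two of them come from step (1). So it is adjacent to an endpoint of a deleted edge, and it is the only neighbor of that endpoint outside the band. Hence all leaves are fixed. Finally, a vertex of depth $i < R$ has a neighbor of depth $i + 1$, and it is the only vertex of depth $i$ adjacent to that neighbor. Downward induction on the depth completes the proof.
\end{proof}

\section{Two double cosets} \label{sec_double_cosets}

We now prove Theorem~\ref{intro_thm_packing}. Let $Q$ be the graph of Section~\ref{sec_construction}, and let $K$ be the subgroup associated to $(Q, z_0)$. Set
\[ X = K \backslash G, \qquad X_Z = \{ [q, \gamma] \mid q \in Z, \ \gamma \in F \}. \]
An ordered pair $(x, x')$ of cosets is \emph{separated} if $x \in X_Z$ and $x' \notin X_Z$. Accordingly, a position $(q, q', \gamma)$ is separated if $q \in Z$ and $q' \notin Z$. We first use the core and the collar to show that all separated pairs are alike.

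\begin{lemma} \label{lemma_one_orbit}
All separated pairs lie in one $G$-orbit.
\end{lemma}
\begin{proof}
The set $X_Z$ is $F$-invariant, so it is enough to consider pairs represented by separated positions. Let $(q, q', \gamma)$ be such a position, with $\gamma \neq 1$. We claim that a sequence of moves leads to a separated position with a shorter offset. As long as the second vertex is outside $Z$, every partner edge is straight by Lemma~\ref{lemma_properties}(1). By Lemma~\ref{lemma_moves}(3), a move along an edge of $Z$ then replaces the offset $\gamma$ with $\gamma \tl b^{\pm 1}$, which has the same length.

Suppose that $q'$ is at distance less than $R$ from $Z$. Two edges of $Z$ leave $q$, and their partners are distinct. By Lemma~\ref{lemma_properties}(2), one of these partners leads away from $Z$. The corresponding move keeps the first vertex on $Z$ and takes the second vertex farther from $Z$. After repeating this, we may assume that $q'$ is at distance at least $R$ from $Z$.

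Now move along $Z$, in the direction $b$, until the first vertex is $z_0$. Let $a$ be the last letter of the offset at that moment. Continue in the same direction to the origin of $e_a$, and then move along $e_a$. This takes fewer than $2n = R$ moves in all, so the second vertex remains outside $Z$ throughout. The number of moves from $z_0$ to the origin of $e_a$ is a multiple of $m$. By \eqref{eq_product} and the choice of $m$, the offset $\gamma'$ just before the final move still ends with $a$. By Lemma~\ref{lemma_moves}(3), the final offset is $(\gamma' a^{-1}) \tl s_a$, which has length $|\gamma| - 1$. As $e_a$ ends on $Z$, the claim follows.

By Lemma~\ref{lemma_moves}(2), every separated pair is therefore in the orbit of a pair $([q,1], [q',1])$ with $q \in Z$ and $q' \notin Z$. On such pairs, the element $b$ acts by advancing $q$ and $q'$ one step along the two cycles of Lemma~\ref{lemma_properties}(3). These cycles have coprime lengths, so the powers of $b$ permute such pairs transitively.
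\end{proof}

Next we use the rigidity of $Q$ to separate any two cosets. This is the only place where faithfulness is needed.

\begin{lemma} \label{lemma_separate}
Suppose $G$ is faithful, and let $x, x' \in X$ be distinct. Then for some $g \in G$, exactly one of $xg$ and $x'g$ lies in $X_Z$.
\end{lemma}
\begin{proof}
Call two cosets \emph{twins} if there is no such $g$. This is a $G$-invariant equivalence relation on $X$, and we must show that it is equality. The vertices of $Q$ correspond to the $F$-orbits in $X$. We thus obtain an equivalence relation on vertices by declaring that $q \approx q'$ when some position $(q, q', \gamma)$ represents twins. The vertex set of $Z$ is a union of classes. By Lemma~\ref{lemma_moves}(2), a move takes a position representing twins to another such position. Together with Lemma~\ref{lemma_moves}(1), this shows that $\approx$ is equitable. By Lemma~\ref{lemma_rigid}, it is equality.

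So every position representing twins has the form $(q, q, \gamma)$. Let $e$ be an edge leaving $q$, with partner $e'$. The move along $e$ again yields twins, so $t(e) = t(e')$. As $Q$ is simple, $e = e'$, and the new offset is $\ell(e)^{-1}\gamma\,\ell(e)$. By induction, $\ell(p)^{-1}\gamma\,\ell(p) \in F$ for every path $p$ starting at $q$. In other words, $\gamma$ fixes each vertex $\ell(p)F$ of $T$. By Lemma~\ref{lemma_normal_form}, these are all the vertices of $T$. Since $G$ is faithful, $\gamma = 1$.
\end{proof}

\begin{theorem} \label{thm_two_transitive}
Let $G$ be a faithful BMW group with $|B| \ge 3$. Then $K$ is free of finite rank, has infinite index, and is rational for an automatic structure on $G$. The action of $G$ on $K \backslash G$ is $2$-transitive, and any two distinct left cosets of $K$ are at distance one.
\end{theorem}
\begin{proof}
The first three claims were established in Section~\ref{sec_labeled}. Let $\mathcal{O}$ be the orbit containing the separated pairs, given by Lemma~\ref{lemma_one_orbit}. Let $\mathcal{O}^*$ be the orbit obtained from it by exchanging the two coordinates. By Lemma~\ref{lemma_separate}, every pair of distinct cosets lies in $\mathcal{O} \cup \mathcal{O}^*$.

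The vertex $z_1$ is on no chord. So the edges leaving it with directions $b_2$ and $b_2^{-1}$ are straight, and they end at vertices $q_+$ and $q_-$ outside $Z$. The element $b_2$ takes the pair $([q_-, 1], [z_1, 1]) \in \mathcal{O}^*$ to the pair $([z_1, 1], [q_+, 1]) \in \mathcal{O}$. Hence $\mathcal{O} = \mathcal{O}^*$, and the action is $2$-transitive.

Equivalently, $G = K \sqcup KgK$ for every $g \notin K$. Any generating set of $G$ contains some element $g \notin K$. If $g_1K \neq g_2K$, then $g_1^{-1}g_2 \in KgK$, and so $g_1Kg$ meets $g_2K$. Thus the two cosets are at distance one.
\end{proof}

Corollary~\ref{intro_cor_arithmetic} follows from Theorem~\ref{thm_two_transitive} and Example~\ref{ex_mozes}, as $l + 1 \ge 6$.

\begin{remark}
Faithfulness is necessary for this construction. The kernel of the action on $T$ is a normal subgroup of $G$ contained in $F$. It acts freely on $X$ and preserves each $F$-orbit. If it is nontrivial, its orbits form a nontrivial $G$-invariant partition of $X$.
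\end{remark}

\section{Index of a rational subgroup} \label{sec_index}

This section contains the proof of Theorem~\ref{intro_thm_index}, and is independent of the previous three. Let $L$ be an automatic structure on an arbitrary group $G$, with fellow traveler constant $\delta$. Let $H < G$ be $\kappa$-quasiconvex. Note that $d(g, H)$ depends only on the coset $Hg$.

\begin{lemma} \label{lemma_prefixes}
If $u$ is a prefix of a word $w \in L$, then $d(\overline{u}, H) \le \kappa + \delta\, d(\overline{w}, H)$.
\end{lemma}
\begin{proof}
Let $\rho = d(\overline{w}, H)$. Choose words $w = w_0, w_1, \dots, w_\rho$ in $L$ that represent the successive vertices of a shortest path from $\overline{w}$ to $H$. Consecutive words fellow travel, so $d(w(i), w_\rho(i)) \le \delta\rho$ for all $i$. As $w_\rho \in L_H$, we have $d(w_\rho(i), H) \le \kappa$.
\end{proof}

We will rebuild a word from a short one by inserting its loops one at a time. A suitable power of each loop can be inserted without changing the coset at the end of the word. Lemma~\ref{lemma_prefixes} then controls the effect of inserting the loop once.

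\begin{theorem} \label{thm_index}
Let $H' < G$ be a subgroup such that $L_{H'}$ is accepted by a finite automaton with $n$ states, and set
\[ r = (\kappa + n)(1 + \delta + \dots + \delta^{n}). \]
The following are equivalent:
\begin{enumerate}
	\item $H \cap H'$ has finite index in $H'$.
	\item Every element of $H'$ has a positive power in $H$.
	\item Every element of $H'$ is within distance $r$ of $H$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). The index $[H' : H \cap H']$ is the number of cosets $Hg$ with $g \in H'$. If (3) holds, then each of these cosets contains an element of length at most $r$. So (3) implies (1).

Assume (2). Let $w \in L_{H'}$, and fix an accepting run for $w$. Let $v_0$ be the prefix read up to the last visit to the initial state. Let $s_1$ be the next letter, let $v_1$ be the subword read from then on up to the last visit to the state just entered, and so on. This gives
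\[ w = v_0\, s_1\, v_1 \cdots s_m\, v_m, \]
where each $v_i$ labels a possibly empty loop of the automaton. These loops are based at distinct states, so $m < n$. For $0 \le i \le m$, put
\[ u_i = v_0 s_1 \cdots v_{i-1} s_i, \qquad c_i = s_{i+1} \cdots s_m, \qquad w_i = u_i c_i, \]
and put $w_{m+1} = w$. Then $w_{i+1} = u_i v_i c_i$, and $u_i v_i^j c_i \in L_{H'}$ for all $j \ge 0$. Let $\rho_i = d(\overline{w_i}, H)$. As $|w_0| = m$, we have $\rho_0 \le n$.

The element $\overline{u_i}\; \overline{v_i}\; \overline{u_i}^{\,-1} = \overline{w_{i+1}}\; \overline{w_i}^{\,-1}$ lies in $H'$. By (2), its $j$th power lies in $H$ for some $j \ge 1$. Hence the word $u_i v_i^j c_i \in L$ represents an element of the coset $H\overline{w_i}$. This word has $u_i v_i$ as a prefix, so Lemma~\ref{lemma_prefixes} gives $d(\overline{u_i v_i}, H) \le \kappa + \delta\rho_i$. Since $|c_i| \le n$, we obtain
\[ \rho_{i+1} \le \kappa + n + \delta \rho_i. \]
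By induction, $\rho_i \le (\kappa + n)(1 + \delta + \dots + \delta^i)$. In particular $d(\overline{w}, H) = \rho_{m+1} \le r$, which proves (3).
\end{proof}

Taking $H' = G$, we see that the Schreier graph of a $\kappa$-quasiconvex subgroup of finite index has diameter at most $c(\kappa + 1)$, where $c$ depends only on the automatic structure.

\begin{theorem} \label{thm_algorithm}
There is an algorithm which, given an automatic structure $L$ and finite generating sets of $L$-rational subgroups $H$ and $H'$, computes $[H' : H \cap H']$.
\end{theorem}
\begin{proof}
Compute a fellow traveler constant $\delta$. Use Theorem~\ref{thm_kapovich} to compute a quasiconvexity constant $\kappa$ for $H$ and an automaton accepting $L_{H'}$. These determine the number $r$ of Theorem~\ref{thm_index}. Let $N$ be the number of words of length at most $r$. By that theorem, the index is either at most $N$ or infinite.

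The index is the size of the orbit of the coset $H \in H \backslash G$ under right multiplication by $H'$. Explore this orbit by repeatedly applying the generators of $H'$ and their inverses to the cosets found so far. Equality of cosets can be tested, as the membership problem for $H$ is solvable. After finitely many steps, either no new coset appears or more than $N$ cosets have been found. In the first case the index is the number of cosets found, and in the second it is infinite.
\end{proof}

\end{document}
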